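\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

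\title{\bf Partial regularity for discontinuous quasiconvex integrals\\ with general growth: a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goodrich, Scilla and Stroffolini on the partial H\"older continuity of minimizers of degenerate quasiconvex integrals $\int_\Omega f(x,\bu,D\bu)\dx$ with general growth and VMO dependence on $x$. The minimizer is compared with its own mollification. The proof needs no Caccioppoli inequality, no harmonic approximation lemma and no Ekeland principle.
\end{abstract}

\section{Introduction}

We consider vector-valued minimizers of
\begin{equation}\label{functional}
\mathcal F(\bu):=\int_\Omega f(x,\bu,D\bu)\dx ,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $\bu:\Omega\to\R^N$ and $n,N\ge2$. The integrand is quasiconvex in the gradient variable, and its growth and degeneracy are governed by an $N$-function $\varphi$. It is continuous in $\bu$, but has only vanishing mean oscillation (VMO) in $x$. Goodrich, Scilla and Stroffolini \cite{GSS} proved that minimizers are H\"older continuous, with every exponent below one, on an open set of full measure. Our purpose is to give a simpler proof of their result, which is restated as Theorem~\ref{main} with no additional hypothesis.

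\subsection{Literature review}

Partial regularity under quasiconvexity goes back to Evans \cite{Evans}. Duzaar and Mingione \cite{DM} treated degenerate integrands of $p$-growth by separating a non-degenerate regime, where the problem is linearized, from a degenerate one, where it is compared with the $p$-Laplace system. Foss and Mingione \cite{FM} obtained partial H\"older continuity for merely continuous coefficients. VMO coefficients were admitted by B\"ogelein, Duzaar, Habermann and Scheven \cite{BDHS} and, in the degenerate case, by B\"ogelein \cite{Bog}.

For general growth, Diening, Stroffolini and Verde proved the regularity of $\varphi$-harmonic maps \cite{DSV} and a $\varphi$-harmonic approximation lemma \cite{DSV2}. Autonomous quasiconvex integrals were treated in \cite{DLSV} through an $\cA$-harmonic approximation lemma in Orlicz spaces, and integrands $f(x,D\bu)$ by Celada and Ok \cite{CO}. The proof in \cite{GSS} builds on \cite{Bog,CO}. It uses both approximation lemmas, two Caccioppoli inequalities, three higher integrability results (interior, up to the boundary, and for the excess), and Ekeland's principle.

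Among later works, \cite{OSS} treats boundary points for non-degenerate integrands, and \cite{BGIK} gives a direct form of $\cA$-harmonic approximation, to be combined with a Caccioppoli inequality. The closest simplification known to us is that of Jeong and Ok \cite{JO}, for double phase integrands $f(x,D\bu)$ that are H\"older continuous in $x$. They avoid Ekeland's principle by means of a variational approximation lemma of H\"ast\"o and Ok. They retain two Caccioppoli inequalities, two self-improving estimates and two approximation lemmas.

\subsection{Strategy of the proof}

We keep the two regimes of \cite{DM,Bog,CO,GSS}, but treat each by an elementary comparison. The main competitor is the mollification $\bu_\delta$, glued to $\bu$ across a thin annulus that carries little energy (Lemma~\ref{lem:glue}). Testing minimality with it gives a reverse H\"older inequality at once, and hence the only higher integrability result we need.

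In the \emph{non-degenerate regime}, $\bu$ almost solves a linear system with constant coefficients. The map $\bu_\delta$ then solves the same system with a small smooth right-hand side, so $D\bu_\delta$ is nearly constant on a small ball. By quasiconvexity, the excess of $\bu$ is at most a multiple of the excess of a competitor, up to a freezing error (Lemma~\ref{lem:qc}). The glued competitor therefore gives the decay of the excess.

In the \emph{degenerate regime}, let $\bh$ be the $\varphi$-harmonic map with the boundary values of $\bu$. We test minimality with $\bu+t(\bh-\bu)$ for a small $t$. Convexity gives a gain of order $t$, while possible concentration of $D\bh$ costs only $O(t^{\mu_1})$ with $\mu_1>1$. Thus $D\bh$ needs neither truncation nor higher integrability.

Apart from textbook facts on Sobolev functions and $N$-functions, we quote three results: Gehring's lemma, the interior estimate for linear systems with constant coefficients, and the decay estimate of \cite{DSV} for the model integral $\int\varphi(|D\bh|)\dx$. Versions of all three are also quoted in \cite{GSS}.

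Several of these devices have a history. Mollification as a substitute for harmonic approximation appears in Schoen and Simon \cite{SS} and, together with gluing, in the work of Anzellotti and Giaquinta \cite{AG} on convex integrals. The selection of an annulus is De Giorgi's averaging argument. Reverse H\"older inequalities with a small extra term were derived from comparison maps in \cite{HKL}. Lemma~\ref{lem:qc} is the computation behind Evans' Caccioppoli inequality \cite{Evans}, carried out for an arbitrary competitor; Evans and Gariepy \cite{EG} avoided that inequality in a blow-up argument. The linearization of an almost minimizer by a variation of finite size follows \cite{DGG}. That (F7) below is needed only in integrated form was observed in \cite{JO}. What we believe to be new is the combination of these devices for quasiconvex integrals, and the comparison in the degenerate regime.

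\subsection{Assumptions and statement of the main result}

Let $\varphi$ be an $N$-function, that is, a convex function on $[0,\infty)$, positive on $(0,\infty)$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi'(t)\to\infty$ as $t\to\infty$. We assume:
\begin{enumerate}[label=($\varphi$\arabic*)]
\item $\varphi\in C^1([0,\infty))\cap C^2((0,\infty))$;
\item $\mu_1-1\le t\varphi''(t)/\varphi'(t)\le\mu_2-1$ for $t>0$, where without loss of generality $1<\mu_1<2<\mu_2$;
\item $|\varphi''(t+h)-\varphi''(t)|\le c_0\,\varphi''(t)(|h|/t)^{\beta_0}$ for $|h|<t/2$, with some $c_0>0$ and $\beta_0\in(0,1)$.
\end{enumerate}
The integrand $f:\Omega\times\R^N\times\R^{N\times n}\to\R$ is a Borel function. In the last variable it is $C^1$, and $C^2$ away from the origin, with derivatives $Df$ and $D^2f$. There are $\nu,L>0$ such that the following conditions hold for all values of the variables.
\begin{enumerate}[label=(F\arabic*)]
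\item $f(x,\bz,\bP)-f(x,\bz,\mathbf 0)\ge\nu\varphi(|\bP|)$.
\item $|Df(x,\bz,\bP)|\le L\varphi'(|\bP|)$ and $|D^2f(x,\bz,\bP)|\le L\varphi''(|\bP|)$ for $\bP\neq\mathbf 0$.
\item For every ball $B$ and every $\bfeta\in C_0^\infty(B,\R^N)$,
\[
\int_B f(x,\bz,\bP+D\bfeta(y))-f(x,\bz,\bP)\,\mathrm dy\ge\nu\int_B\varphi''(|\bP|+|D\bfeta|)|D\bfeta|^2\,\mathrm dy .
\]
\item If $x\in B_r(x_0)\subset\Omega$ and $r\le1$, then
\[
\Big|f(x,\bz,\bP)-\fint_{B_r(x_0)}f(y,\bz,\bP)\,\mathrm dy\Big|\le v_{x_0}(x,r)\,\varphi(|\bP|),
\]
where $0\le v_{x_0}\le2L$ and $\cV(\varrho):=\sup_{x_0}\sup_{r\le\varrho}\fint_{B_r(x_0)}v_{x_0}(x,r)\dx\to0$ as $\varrho\to0$.
\item $|f(x,\bz,\bP)-f(x,\bz_0,\bP)|\le L\,\omega(|\bz-\bz_0|)\,\varphi(|\bP|)$, where $\omega:[0,\infty)\to[0,1]$ is concave and nondecreasing, and $\omega(0+)=\omega(0)=0$.
\item $|D^2f(x,\bz,\bQ+\bP)-D^2f(x,\bz,\bQ)|\le c_0\,\varphi''(|\bQ|)(|\bP|/|\bQ|)^{\beta_0}$ for $0<|\bP|\le|\bQ|/2$.
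\item $Df(x,\bz,t\bP)/\varphi'(t)\to\bP$ as $t\searrow0$, uniformly in $x$, $\bz$ and $|\bP|=1$.
\end{enumerate}
We call $\bu\in W^{1,\varphi}(\Omega,\R^N)$ a \emph{minimizer} if $\int_Bf(x,\bu,D\bu)\dx\le\int_Bf(x,\bw,D\bw)\dx$ for all balls $B\Subset\Omega$ and all $\bw\in\bu+W_0^{1,\varphi}(B,\R^N)$. Mean values are denoted by $(\cdot)_B$ or $(\cdot)_{x_0,\varrho}$, and $\bV_a$ is defined in \eqref{defV}.

\begin{theorem}[Goodrich, Scilla and Stroffolini]\label{main}
Assume {\rm($\varphi$1)--($\varphi$3)} and {\rm(F1)--(F7)}, and let $\bu$ be a minimizer of \eqref{functional}. There is an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$ such that $\bu\in C^{0,\alpha}_{\rm loc}(\Omega_0,\R^N)$ for every $\alpha\in(0,1)$. Moreover, $\Omega\setminus\Omega_0\subset\Sigma_1\cup\Sigma_2$, where
\begin{align*}
\Sigma_1&:=\Big\{x_0\in\Omega:\ \liminf_{\varrho\searrow0}\fint_{B_\varrho(x_0)}\big|\bV_{|(D\bu)_{x_0,\varrho}|}(D\bu-(D\bu)_{x_0,\varrho})\big|^2\dx>0\Big\},\\
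\Sigma_2&:=\Big\{x_0\in\Omega:\ \limsup_{\varrho\searrow0}|(D\bu)_{x_0,\varrho}|=\infty\Big\}.
\end{align*}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{GSS}, (F3) is written with $\varphi''(\mu+|\bP|+|D\bfeta|)$ for $\mu\ge0$; we need only $\mu=0$. There (F6) is printed with $D^2f(x,\bz,\bP)$ in place of $D^2f(x,\bz,\bQ)$. Read literally, that condition forces $D^2f$ to be constant in the gradient variable (let $\bP\to\mathbf 0$), and so implies ours. Both readings are therefore covered.
\end{remark}

\section{Preliminaries and basic results}

The letter $c$ denotes positive constants depending only on $n,N,\mu_1,\mu_2,\nu,L,c_0,\beta_0$ and $\varphi(1)$; further dependences are indicated. The symbol $\sim$ means comparability up to such constants. For $B=B_r(x_0)$ we write $\tau B=B_{\tau r}(x_0)$.

\subsection{Some basic facts on $N$-functions}

For $a\ge0$ define the shifted function $\varphi_a$ and the map $\bV_a$ by
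\begin{equation}\label{defV}
\varphi_a(t):=\int_0^t\frac{\varphi'(a+\lambda)}{a+\lambda}\,\lambda\,\mathrm d\lambda,\qquad
\bV_a(\bP):=\sqrt{\varphi_a'(|\bP|)|\bP|}\,\frac{\bP}{|\bP|}.
\end{equation}
Then $\varphi_0=\varphi$, and $\bV:=\bV_0$ is a homeomorphism of $\R^{N\times n}$. The ratio $t\varphi_a''(t)/\varphi_a'(t)$ is a convex combination of $1$ and $(a+t)\varphi''(a+t)/\varphi'(a+t)$, so $\varphi_a$ also satisfies ($\varphi$2). Hence, uniformly in $a\ge0$ and $\lambda,t>0$,
\begin{equation}\label{basic}
\varphi_a(\lambda t)\le\max\{\lambda^{\mu_1},\lambda^{\mu_2}\}\varphi_a(t),\qquad
\varphi_a(t)\sim t\varphi_a'(t)\sim\varphi''(a+t)\,t^2\sim\frac{\varphi(a+t)}{(a+t)^2}\,t^2 .
\end{equation}
Distinguishing whether or not $t_2$ is below a small multiple of $t_1$, we obtain for every $\kappa>0$
\begin{equation}\label{young}
\varphi_a'(t_1+t_2)\,t_2\le\kappa\,\varphi_a(t_1)+c(\kappa)\,\varphi_a(t_2).
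\end{equation}
Convexity gives $t\le c(1+\varphi(t))$. With $\bS(\bP):=\varphi'(|\bP|)\bP/|\bP|$, we have the standard equivalences (see \cite[Lemma~3]{DE})
\begin{equation}\label{equiv}
|\bV(\bP)-\bV(\bQ)|^2\sim\varphi_{|\bQ|}(|\bP-\bQ|)\sim|\bV_{|\bQ|}(\bP-\bQ)|^2\sim\langle\bS(\bP)-\bS(\bQ)\,|\,\bP-\bQ\rangle .
\end{equation}
In particular $|\bV(\bP)|^2\sim\varphi(|\bP|)$. Integration along the segment from $\bQ$ to $\bP$ gives
\begin{equation}\label{convex}
|\bV(\bP)-\bV(\bQ)|^2\le c\,\big[\varphi(|\bP|)-\varphi(|\bQ|)-\langle\bS(\bQ)\,|\,\bP-\bQ\rangle\big].
\end{equation}

\subsection{Some useful lemmas}

Fix a radial $K\in C_0^\infty(B_1)$ with $K\ge0$ and $\int K=1$. Put $K_\delta:=\delta^{-n}K(\cdot/\delta)$ and $\bu_\delta:=K_\delta*\bu$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\bu\in W^{1,\varphi}(B_{2r},\R^N)$, $0<\delta\le r/3$ and $\bM\in\R^{N\times n}$. There exist $R\in[r,2r-\delta]$ and $\bw\in\bu+W_0^{1,\varphi}(B_R,\R^N)$ such that
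\begin{align}
\int_{B_R}\varphi_{|\bM|}(|D\bw-\bM|)\dx&\le\int_{B_R}\varphi_{|\bM|}(|D\bu_\delta-\bM|)\dx+c\,\frac\delta r\int_{B_{2r}}\varphi_{|\bM|}(|D\bu-\bM|)\dx,\label{glue1}\\
\int_{B_R}\varphi^s(|D\bw|)\dx&\le\int_{B_{2r}}\varphi^s(4|D\bu|)\dx\qquad\text{for all }s\ge1.\label{glue2}
\end{align}
\end{lemma}

\begin{proof}
The set $B_{2r}\setminus B_r$ contains $\lfloor r/(3\delta)\rfloor\ge r/(6\delta)$ disjoint annuli of width $3\delta$. One of them, say $B_{R+\delta}\setminus B_{R-2\delta}$, carries at most the fraction $6\delta/r$ of $\int_{B_{2r}}\varphi_{|\bM|}(|D\bu-\bM|)\dx$. Take $\zeta\in C_0^\infty(B_R;[0,1])$ with $\zeta=1$ on $B_{R-\delta}$ and $|D\zeta|\le2/\delta$, and set $\bw:=\bu+\zeta(\bu_\delta-\bu)$.

Let $\bP$ be any matrix and $F:=|D\bu-\bP|$. Since $K$ is even, for a.e.\ $x\in B_R$
\[
\bu_\delta(x)-\bu(x)=-\int_0^1\!\!\int K_\delta(y)\,(D\bu(x-ty)-\bP)\,y\,\mathrm dy\dt .
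\]
Therefore
\[
|D\bw-\bP|\le F+K_\delta*F+2\int_0^1K_{t\delta}*F\dt\qquad\text{a.e.\ in }B_R.
\]
The right-hand side is an average of translates of $4F$ by vectors of length less than $\delta$. By Jensen's inequality and Fubini's theorem,
\[
\int_U\psi(|D\bw-\bP|)\dx\le\int_{U+B_\delta}\psi(4|D\bu-\bP|)\dx
\]
for every measurable $U\subset B_R$ and every convex nondecreasing $\psi\ge0$. The choice $\bP=\bM$, $\psi=\varphi_{|\bM|}$, $U=B_R\setminus B_{R-\delta}$ gives \eqref{glue1}, because $\bw=\bu_\delta$ on $B_{R-\delta}$. The choice $\bP=\mathbf 0$, $\psi=\varphi^s$, $U=B_R$ gives \eqref{glue2}.
\end{proof}

We use Gehring's lemma in the form due to Giaquinta and Modica; see \cite[Chapter~V, Proposition~1.1]{Gia}. The passage from cubes to balls is a covering argument.

\begin{lemma}\label{lem:gehring}
Let $\theta\in(0,1)$. There is $\kappa_0=\kappa_0(n,\theta)>0$ with the following property. Suppose that $0\le F\in L^1(\Omega)$ and that, for some $b>0$,
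\[
\fint_BF\dx\le b\Big(\fint_{2B}F^\theta\dx\Big)^{1/\theta}+\kappa_0\fint_{2B}F\dx\qquad\text{whenever }2B\Subset\Omega .
\]
Then there are $s>1$ and $C>0$, depending only on $n,\theta,b$, such that $(\fint_{\frac12B}F^s\dx)^{1/s}\le C\fint_BF\dx$ for all balls $B\Subset\Omega$.
\end{lemma}

\subsection{Linear systems and $\varphi$-harmonic maps}

The first estimate is the classical interior $W^{n+2,2}$ estimate followed by the Sobolev embedding; see \cite[Chapter~4]{GM}.

\begin{proposition}\label{prop:linear}
Let $\cA$ be a constant bilinear form on $\R^{N\times n}$ such that $|\cA|\le\Lambda$ and $\int|D\bfeta|^2\dx\le\Lambda\int\langle\cA D\bfeta\,|\,D\bfeta\rangle\dx$ for all $\bfeta\in C_0^\infty(\R^n,\R^N)$. Then every $\bz\in C^\infty(\overline{B_{1/4}},\R^N)$ satisfies
\[
\sup_{B_{1/8}}\big(|D\bz|+|D^2\bz|\big)\le c(\Lambda)\Big(\|D\bz\|_{L^2(B_{1/4})}+\|\dv(\cA D\bz)\|_{C^n(\overline{B_{1/4}})}\Big).
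\]
\end{proposition}

The second is the Orlicz version of Uhlenbeck's theorem \cite[Theorem~6.4]{DSV}.

\begin{proposition}\label{prop:dsv}
Assume {\rm($\varphi$1)--($\varphi$3)}. There are $\gamma_0>0$ and $c$ such that, if $\bh\in W^{1,\varphi}(B,\R^N)$ minimizes $\int_B\varphi(|D\bh|)\dx$ for its boundary values, then for all $\lambda\in(0,1]$
\[
\fint_{\lambda B}|\bV(D\bh)-(\bV(D\bh))_{\lambda B}|^2\dx\le c\,\lambda^{2\gamma_0}\fint_B|\bV(D\bh)-(\bV(D\bh))_B|^2\dx .
\]
\end{proposition}

\section{Partial regularity for functionals}

From now on the hypotheses of Theorem~\ref{main} are in force. By (F4) and (F5), $f(x,\bz,\mathbf 0)$ is constant. After subtracting it, (F1) and (F2) give
\begin{equation}\label{growth}
\nu\varphi(|\bP|)\le f(x,\bz,\bP)\le L\varphi(|\bP|).
\end{equation}
For $B=B_r(x_0)\Subset\Omega$ we set
\[
E(B):=\fint_B|\bV(D\bu)|^2\dx,\qquad \Phi(B):=\fint_B|\bV(D\bu)-(\bV(D\bu))_B|^2\dx,\qquad\Theta(B):=r\,(1+E(B)).
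\]
The excess $\Phi(B)$ does not decrease if $(\bV(D\bu))_B$ is replaced by any other constant matrix.

\subsection{Higher integrability and a comparison inequality}

\begin{lemma}\label{lem:higher}
There is $s=s(n,N,\mu_1,\mu_2,\nu,L)>1$ such that $\fint_{\frac12B}\varphi^s(|D\bu|)\dx\le c\,E(B)^s$ for all $B\Subset\Omega$.
\end{lemma}

\begin{proof}
Let $B_{2r}\Subset\Omega$ and $0<\kappa\le1/3$. Apply Lemma~\ref{lem:glue} with $\bM=\mathbf 0$ and $\delta=\kappa r$. Minimality and \eqref{growth} give $\nu\int_{B_R}\varphi(|D\bu|)\dx\le L\int_{B_R}\varphi(|D\bw|)\dx$. Also $|D\bu_\delta|\le c\kappa^{-n}\fint_{B_{2r}}|D\bu|\dx$ on $B_R$. Hence, by \eqref{glue1},
\[
\fint_{B_r}\varphi(|D\bu|)\dx\le c(\kappa)\,\varphi\Big(\fint_{B_{2r}}|D\bu|\dx\Big)+c\,\kappa\fint_{B_{2r}}\varphi(|D\bu|)\dx .
\]
Put $\theta:=1-(\mu_1-1)/\mu_2\in(0,1)$. From ($\varphi$2) and $t\varphi'\le\mu_2\varphi$ we get $\varphi\varphi''\ge(1-\theta)(\varphi')^2$, which means that $\varphi^\theta$ is convex. So $\varphi(\fint|D\bu|\dx)\le(\fint\varphi^\theta(|D\bu|)\dx)^{1/\theta}$. Fix $\kappa$ with $c\kappa\le\kappa_0$ and apply Lemma~\ref{lem:gehring}.
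\end{proof}

The next lemma does not use minimality.

\begin{lemma}\label{lem:qc}
Let $g=g(\bP)$ satisfy {\rm(F2)} and {\rm(F3)}, and let $\bM\in\R^{N\times n}$. Then
\begin{equation}\label{Dg}
|Dg(\bM+\bP)-Dg(\bM)|\le c\,\varphi'_{|\bM|}(|\bP|)\qquad\text{for all }\bP .
\end{equation}
Moreover, if $\bw\in\bu+W_0^{1,\varphi}(B,\R^N)$ and $\int_Bg(D\bu)\dx\le\int_Bg(D\bw)\dx+e$ with $e\ge0$, then
\begin{equation}\label{qmin}
\int_B\varphi_{|\bM|}(|D\bu-\bM|)\dx\le c\int_B\varphi_{|\bM|}(|D\bw-\bM|)\dx+c\,e .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi:=\varphi_{|\bM|}$. If $|\bP|\le|\bM|/2$, then \eqref{Dg} follows from the bound on $D^2g$ and \eqref{basic}. Otherwise its left-hand side is at most $2L\varphi'(|\bM|+|\bP|)\le6L\psi'(|\bP|)$.

Let $G(\bP):=g(\bM+\bP)-g(\bM)-\langle Dg(\bM)\,|\,\bP\rangle$. By \eqref{Dg}, both $|G(\bP+\bZ)-G(\bP)|$ and $|G(\bZ)|$ are at most $c\,\psi'(|\bP|+|\bZ|)|\bZ|$. By \eqref{young},
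\[
G(\bP)\le G(\bP+\bZ)-G(\bZ)+\kappa\,\psi(|\bP|)+c(\kappa)\,\psi(|\bZ|).
\]
Take $\bP=D\bu-D\bw$ and $\bZ=D\bw-\bM$. Since $\int_B\bP\dx=\mathbf 0$,
\[
\int_BG(\bP+\bZ)-G(\bZ)\dx=\int_Bg(D\bu)-g(D\bw)\dx\le e .
\]
On the other hand, (F3), \eqref{basic} and the density of $C_0^\infty$ in $W_0^{1,\varphi}$ give $\int_B\psi(|\bP|)\dx\le c\int_BG(\bP)\dx$. For small $\kappa$ we can absorb, and obtain $\int_B\psi(|\bP|)\dx\le c\int_B\psi(|\bZ|)\dx+c\,e$. As $D\bu-\bM=\bP+\bZ$, this proves \eqref{qmin}.
\end{proof}

\subsection{Excess decay estimate: the non-degenerate regime}

For $0<t\le1$ put $H(t):=(\cV(t)+\omega(t))^{1-1/s}$, with $s$ from Lemma~\ref{lem:higher}. This function is nondecreasing and $H(0+)=0$.

\begin{lemma}\label{lem:nondeg}
There are $\tau\in(0,1/16]$ and $\eps_*\in(0,\tau^{n/2}/8]$ with the following property. If $0<\eps\le\eps_*$ and $B\Subset\Omega$ satisfies
\begin{equation}\label{flat}
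E(B)>0,\qquad\Phi(B)\le\eps^2E(B),\qquad\Theta(B)\le1,\qquad H(\Theta(B))\le\eps^4,
\end{equation}
then $\Phi(\tau B)\le\frac18\eps^2E(B)$.
\end{lemma}

\begin{proof}
Let $\tau\in(0,1/16]$. We show that $\Phi(\tau B)\le c\,\tau^2\eps^2E(B)$ once $\eps$ is small in terms of $\tau$ and the structural constants. Throughout, $c$ is independent of $\tau$ and $\eps$, so it then suffices to fix $\tau$ with $c\tau^2\le1/8$.

\smallskip
\emph{Step 1: scaling.} Let $B=B_r(x_0)$ and $\Theta:=\Theta(B)$. Define $\bQ$ by $\bV(\bQ)=(\bV(D\bu))_B$ and put $a:=|\bQ|$. Since $E(B)=|\bV(\bQ)|^2+\Phi(B)$, we have $a>0$ and $\varphi(a)\sim E(B)$. In particular $ar\le c\,\Theta$. Choose $x_*\in B$ with $v_{x_0}(x_*,r)\le\cV(r)$, and set
\begin{gather*}
\tilde\bu(x):=\frac{\bu(x_0+rx)-(\bu)_B}{ar},\qquad\tilde\bQ:=\frac{\bQ}{a},\qquad\tilde\varphi(t):=\frac{\varphi(at)}{\varphi(a)},\\
\tilde f(x,\bz,\bP):=\frac{f(x_0+rx,(\bu)_B+ar\bz,a\bP)}{\varphi(a)},\qquad g(\bP):=\frac{f(x_*,(\bu)_B,a\bP)}{\varphi(a)}.
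\end{gather*}
Then $\tilde\bu$ is a minimizer for $\tilde f$ in $B_1$. The function $\tilde\varphi$ satisfies ($\varphi$1)--($\varphi$3), and $g$ satisfies (F2), (F3) and (F6) relative to $\tilde\varphi$, all with unchanged constants. The quantities $E$ and $\Phi$ are divided by $\varphi(a)$.

We drop the tildes. Now $|\bQ|=1=\varphi(1)$, and the goal is $\Phi(B_\tau)\le c\tau^2\eps^2$. Let $\psi:=\varphi_{|\bQ|}$, so that $\psi(t)\sim t^2$ for $t\le1$. By \eqref{equiv}, Lemma~\ref{lem:higher} and Poincar\'e's inequality,
\begin{equation}\label{scaled}
\int_{B_1}\psi(|D\bu-\bQ|)\dx\le c\,\eps^2,\qquad\int_{B_{1/2}}\varphi^s(|D\bu|)\dx\le c,\qquad\int_{B_1}|\bu|+|D\bu|\dx\le c .
\end{equation}
With $m(x):=v_{x_0}(x_0+rx,r)+\cV(r)$, conditions (F4) and (F5) give
\begin{equation}\label{close}
|f(x,\bz,\bP)-g(\bP)|\le\big(m(x)+L\,\omega(ar|\bz|)\big)\varphi(|\bP|).
\end{equation}

\emph{Step 2: freezing.} Let $R\le1/2$, and let $\bw\in\bu+W_0^{1,\varphi}(B_R,\R^N)$ satisfy $\int_{B_R}\varphi^s(|D\bw|)\dx\le\Lambda$. We claim that
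\begin{equation}\label{frozen}
\int_{B_R}g(D\bu)\dx\le\int_{B_R}g(D\bw)\dx+c(\Lambda)\,\eps^4 .
\end{equation}
Extend $\bw$ by $\bu$ to $B_1$. Poincar\'e's inequality for $\bw-\bu$ and \eqref{scaled} give $\int_{B_1}|\bw|\dx\le c(\Lambda)$. The function $m_{\bw}:=m+L\omega(ar|\bw|)$ is bounded by $5L$. By the concavity of $\omega$,
\[
\fint_{B_1}m_{\bw}\dx\le2\cV(r)+L\,\omega(c(\Lambda)\,ar)\le c(\Lambda)\big(\cV(\Theta)+\omega(\Theta)\big).
\]
Hence, by \eqref{close} and H\"older's inequality,
\[
\int_{B_R}|f(x,\bw,D\bw)-g(D\bw)|\dx\le c(\Lambda)\Big(\int_{B_1}m_{\bw}\dx\Big)^{1-1/s}\le c(\Lambda)H(\Theta)\le c(\Lambda)\,\eps^4 .
\]
By \eqref{scaled}, the same bound holds with $\bu$ in place of $\bw$. The minimality of $\bu$ now gives \eqref{frozen}. We will use it only with $\Lambda\le c$.

\smallskip
\emph{Step 3: linearization.} Let $\cA:=D^2g(\bQ)$. This form satisfies the hypotheses of Proposition~\ref{prop:linear} with a structural constant: boundedness follows from (F2), and coercivity from (F3) applied to $t\bfeta$ as $t\to0$. The remainder $\mathbf R(\bP):=Dg(\bQ+\bP)-Dg(\bQ)-\cA\bP$ satisfies
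\[
|\mathbf R(\bP)|\le c\,\psi(|\bP|)^{(1+\beta_0)/2}+c\,\psi(|\bP|).
\]
Indeed, for $|\bP|\le1/2$ we have $|\mathbf R(\bP)|\le c|\bP|^{1+\beta_0}$ by (F6). For $|\bP|>1/2$ we have $|\mathbf R(\bP)|\le c(\psi'(|\bP|)+|\bP|)\le c\,\psi(|\bP|)$ by \eqref{Dg} and \eqref{basic}.

Let $\bfeta\in C_0^\infty(B_{1/2},\R^N)$ with $|D\bfeta|\le1$, and put $\bP_t:=D\bu-\bQ+tD\bfeta$ for $0\le t\le\eps^2$. By \eqref{scaled}, $\int_{B_1}\psi(|\bP_t|)\dx\le c\eps^2$, and therefore $\int_{B_1}|\mathbf R(\bP_t)|\dx\le c\eps^{1+\beta_0}$. Apply \eqref{frozen} with $R=1/2$ and $\bw=\bu+\eps^2\bfeta$. Since $D\bfeta$ has mean zero,
\[
-c\,\eps^4\le\int_0^{\eps^2}\!\!\int_{B_{1/2}}\langle Dg(\bQ+\bP_t)\,|\,D\bfeta\rangle\dx\dt
\le\eps^2\int_{B_{1/2}}\langle\cA D\bu\,|\,D\bfeta\rangle\dx+c\,\eps^4+c\,\eps^{3+\beta_0}.
\]
The same holds for $-\bfeta$. By homogeneity,
\begin{equation}\label{almost}
\Big|\int_{B_{1/2}}\langle\cA D\bu\,|\,D\bfeta\rangle\dx\Big|\le c\,\eps^{1+\beta_0}\|D\bfeta\|_\infty\qquad\text{for all }\bfeta\in C_0^\infty(B_{1/2},\R^N).
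\end{equation}

\emph{Step 4: mollification.} Let $\delta:=\tau^{n+3}$. We test \eqref{almost} with $K_\delta(x-\cdot)$ and its derivatives, multiplied by coordinate vectors, for $x\in\overline{B_{1/4}}$. For small $\eps$ this gives
\[
\|\dv(\cA D\bu_\delta)\|_{C^n(\overline{B_{1/4}})}\le c(\tau)\,\eps^{1+\beta_0}\le\eps .
\]
By Jensen's inequality, $\psi(|D\bu_\delta-\bQ|)\le K_\delta*\psi(|D\bu-\bQ|)\le c\,\delta^{-n}\eps^2$ in $B_{1/4}$. So $|D\bu_\delta-\bQ|\le1$ there for small $\eps$, and
\[
\int_{B_{1/4}}|D\bu_\delta-\bQ|^2\dx\le c\int_{B_{1/4}}K_\delta*\psi(|D\bu-\bQ|)\dx\le c\,\eps^2 .
\]
Proposition~\ref{prop:linear}, applied to $\bu_\delta(x)-\bQ x$, yields $|D\bu_\delta-\bQ|+|D^2\bu_\delta|\le c\eps$ in $B_{1/8}$. Thus $\bM:=D\bu_\delta(0)$ satisfies
\begin{equation}\label{M}
|\bM-\bQ|\le c\,\eps\le\tfrac12,\qquad|D\bu_\delta-\bM|\le c\,\tau\eps\le1\quad\text{in }B_{2\tau}.
\end{equation}

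\emph{Step 5: comparison.} By \eqref{M} and \eqref{basic}, $\varphi_{|\bM|}(t)\sim t^2$ for $t\le1$. By \eqref{equiv}, \eqref{scaled} and \eqref{M},
\[
\int_{B_1}\varphi_{|\bM|}(|D\bu-\bM|)\dx\le c\int_{B_1}|\bV(D\bu)-\bV(\bQ)|^2\dx+c\,|\bV(\bQ)-\bV(\bM)|^2\le c\,\eps^2 .
\]
Apply Lemma~\ref{lem:glue} on $B_{2\tau}$ with this $\bM$ and $\delta$. We obtain $R\in[\tau,2\tau]$ and a competitor $\bw$ with
\[
\int_{B_R}\varphi_{|\bM|}(|D\bw-\bM|)\dx\le c\,\tau^n(\tau\eps)^2+c\,\frac\delta\tau\,\eps^2\le c\,\tau^{n+2}\eps^2 .
\]
By \eqref{glue2} and \eqref{scaled}, $\int_{B_R}\varphi^s(|D\bw|)\dx\le c$, so \eqref{frozen} applies to $\bw$. Lemma~\ref{lem:qc} with $e=c\eps^4$ then gives
\[
\Phi(B_\tau)\le c\,\tau^{-n}\int_{B_R}\varphi_{|\bM|}(|D\bu-\bM|)\dx\le c\,\tau^2\eps^2+c\,\tau^{-n}\eps^4 .
\]
For $\eps^2\le\tau^{n+2}$ this is the required estimate.
\end{proof}

Under iteration the ratio $\Phi/E$ tends to zero. This is what produces all H\"older exponents from a single smallness condition.

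\begin{lemma}\label{lem:iterate}
There is $\Theta_*\in(0,1]$ with the following property. If $B=B_r(x_0)\Subset\Omega$ satisfies $E(B)>0$, $\Phi(B)\le\eps_*^2E(B)$ and $\Theta(B)\le\Theta_*$, then
\[
E(B_\varrho(x_0))\le C_\beta\,(r/\varrho)^\beta E(B)\qquad\text{for all }0<\varrho\le r\text{ and all }\beta>0 .
\]
The constant $C_\beta$ depends on $\beta$, $H$ and the structural constants, but not on $B$.
\end{lemma}

\begin{proof}
Suppose that a ball $B$ satisfies \eqref{flat} with $\eps\le\eps_*$. By the triangle inequality in $L^2$, both $E(B)^{1/2}$ and $E(\tau B)^{1/2}$ differ from $|(\bV(D\bu))_B|$ by at most $\tau^{-n/2}\Phi(B)^{1/2}$. Hence
\begin{equation}\label{step}
|E(\tau B)^{1/2}-E(B)^{1/2}|\le2\tau^{-n/2}\eps\,E(B)^{1/2}\le\tfrac14E(B)^{1/2}.
\end{equation}
In particular $\frac12E(B)\le E(\tau B)\le2E(B)$. Together with Lemma~\ref{lem:nondeg}, this gives
\[
E(\tau B)>0,\qquad\Phi(\tau B)\le(\eps/2)^2E(\tau B),\qquad\Theta(\tau B)\le\Theta(B)/2 .
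\]
Choose $\Theta_*$ with $H(\Theta_*)\le\eps_*^4$, and define
\[
\eps_0:=\eps_*,\qquad\eps_{k+1}:=\max\big\{\eps_k/2,\ H(2^{-k-1}\Theta_*)^{1/4}\big\}.
\]
Then $0<\eps_k\le\eps_*$ and $\eps_k\to0$. If $B$ is as in the statement, induction shows that $\Theta(\tau^kB)\le2^{-k}\Theta_*$ and that $\tau^kB$ satisfies \eqref{flat} with $\eps=\eps_k$. By \eqref{step},
\[
E(\tau^kB)\le E(B)\prod_{j<k}(1+2\tau^{-n/2}\eps_j)^2\le C_\beta\,\tau^{-\beta k}E(B),
\]
because the factors tend to $1$. Finally, $E(B_\varrho(x_0))\le\tau^{-n}E(\tau^kB)$ if $\tau^{k+1}r<\varrho\le\tau^kr$.
\end{proof}

\subsection{Excess decay estimate: the degenerate regime}

No freezing is needed here, since (F7) is uniform in $x$ and $\bz$.

\begin{lemma}\label{lem:deg}
There are $\vartheta\in(0,1/2]$ and $\sigma\in(0,1]$ such that every $B\Subset\Omega$ with $E(B)\le\sigma$ satisfies $\Phi(\vartheta B)\le\eps_*^2E(B)$.
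\end{lemma}

\begin{proof}
Let $\chi(t)$ be the supremum of $|Df(x,\bz,\lambda\bP)/\varphi'(\lambda)-\bP|$ over all $x$, $\bz$, $|\bP|=1$ and $0<\lambda\le t$. The function $\chi$ is nondecreasing, $\chi\le L+1$ by (F2), and $\chi(0+)=0$ by (F7). Put $\Gamma:=\chi\varphi$. Integration along rays gives
\begin{equation}\label{model}
|f(x,\bz,\bP)-\varphi(|\bP|)|\le\Gamma(|\bP|).
\end{equation}
Write $B':=\frac12B$ and $E:=E(B)$. Let $\bh$ minimize $\int_{B'}\varphi(|D\bh|)\dx$ in $\bu+W_0^{1,\varphi}(B',\R^N)$, so that $\fint_{B'}\varphi(|D\bh|)\dx\le cE$. By \eqref{convex} and the Euler--Lagrange equation of $\bh$,
\begin{equation}\label{gap}
\fint_{B'}|\bV(D\bu)-\bV(D\bh)|^2\dx\le c\fint_{B'}\varphi(|D\bu|)-\varphi(|D\bh|)\dx .
\end{equation}
For $t\in(0,1)$ set $\bw:=(1-t)\bu+t\bh$. We use the convexity of $\varphi$, and then the minimality of $\bu$ together with \eqref{model}:
\[
t\fint_{B'}\varphi(|D\bu|)-\varphi(|D\bh|)\dx\le\fint_{B'}\varphi(|D\bu|)-\varphi(|D\bw|)\dx\le\fint_{B'}\Gamma(|D\bu|)+\Gamma(|D\bw|)\dx .
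\]
Since $|D\bw|\le2\max\{|D\bu|,t|D\bh|\}$, it follows from \eqref{basic} that
\[
\Gamma(|D\bw|)\le\Gamma(2|D\bu|)+c\,t^{\mu_1}\varphi(|D\bh|).
\]
For any $T>0$, distinguishing $|D\bu|\le T$ from $|D\bu|>T$ gives
\[
\Gamma(2|D\bu|)\le c\,\chi(2T)\,\varphi(|D\bu|)+c\,\varphi(T)^{1-s}\varphi^s(|D\bu|).
\]
By Lemma~\ref{lem:higher} and $E\le\sigma$, the right-hand side of \eqref{gap} is therefore at most $c\,\kappa E$, where
\[
\kappa:=t^{\mu_1-1}+\frac{\chi(2T)}t+\frac1t\Big(\frac{\sigma}{\varphi(T)}\Big)^{s-1}.
\]
Proposition~\ref{prop:dsv} now yields
\[
\Phi(\vartheta B)\le2\fint_{\vartheta B}|\bV(D\bh)-(\bV(D\bh))_{\vartheta B}|^2\dx+2\fint_{\vartheta B}|\bV(D\bu)-\bV(D\bh)|^2\dx\le c\,(\vartheta^{2\gamma_0}+\vartheta^{-n}\kappa)\,E .
\]
Choosing $\vartheta$, $t$, $T$ and $\sigma$ small, in this order, makes the factor in front of $E$ at most $\eps_*^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

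Let $\Omega_0$ be the set of centres of balls $B\Subset\Omega$ such that
\begin{equation}\label{good}
\Phi(B)<\eps_*^2\max\{\sigma,E(B)\},\qquad\Theta(B)<\tfrac12\vartheta^n\Theta_* .
\end{equation}
For a fixed radius these quantities depend continuously on the centre. Hence $\Omega_0$ is open, and each of its points has a neighbourhood $U$ such that $B=B_r(y)$ satisfies \eqref{good} for all $y\in U$, with one and the same $r$.

\smallskip
\emph{H\"older continuity in $\Omega_0$.} Fix such a ball $B=B_r(y)$. Let $k\ge0$ be the first integer with $E(\vartheta^kB)>\sigma$. If there is none, put $k=\infty$ and $\vartheta^k=0$. By the choice of $k$,
\[
E(B_\varrho(y))\le\vartheta^{-n}\sigma\qquad\text{for }\vartheta^kr<\varrho\le r .
\]
If $k<\infty$, then $B':=\vartheta^kB$ satisfies the hypotheses of Lemma~\ref{lem:iterate}. For $k=0$ this follows from \eqref{good}. For $k\ge1$, Lemma~\ref{lem:deg} applied to $\vartheta^{k-1}B$ gives $\Phi(B')\le\eps_*^2\sigma<\eps_*^2E(B')$. Moreover $E(B')\le\vartheta^{-n}\sigma\le\vartheta^{-n}$, whence $\Theta(B')\le2\vartheta^{-n}r\le\Theta_*$.

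In both cases $E(B')\le\vartheta^{-n}/r$, because $r(1+E(B))\le1$. So Lemma~\ref{lem:iterate} controls the remaining radii $\varrho\le\vartheta^kr$. Taking $\beta=1-\alpha$, we obtain for every $\alpha\in(0,1)$
\[
\fint_{B_\varrho(y)}|D\bu|\dx\le c\,\big(1+E(B_\varrho(y))\big)\le C\varrho^{\alpha-1}\qquad\text{for all }y\in U,\ 0<\varrho\le r,
\]
with $C$ independent of $y$ and $\varrho$. Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT} gives $\bu\in C^{0,\alpha}_{\rm loc}(U,\R^N)$.

\smallskip
\emph{The singular set.} For $x_0\in\Omega$ write $B_\varrho:=B_\varrho(x_0)$, $\bQ_\varrho:=(D\bu)_{x_0,\varrho}$ and
\[
I(\varrho):=\fint_{B_\varrho}|\bV(D\bu)-\bV(\bQ_\varrho)|^2\dx .
\]
By \eqref{equiv}, $I(\varrho)$ is comparable to the integral in the definition of $\Sigma_1$. If $x_0\notin\Sigma_1\cup\Sigma_2$, there are radii $\varrho_j\to0$ along which $I(\varrho_j)\to0$ and $\bQ_{\varrho_j}$ is bounded. Then $\Phi(B_{\varrho_j})\le I(\varrho_j)\to0$, and $E(B_{\varrho_j})\le2I(\varrho_j)+2|\bV(\bQ_{\varrho_j})|^2$ is bounded. Thus \eqref{good} holds for large $j$, and $x_0\in\Omega_0$.

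Finally, for almost every $x_0$, Lebesgue's theorem gives $\bQ_\varrho\to D\bu(x_0)$ and $\fint_{B_\varrho}|\bV(D\bu)-\bV(D\bu(x_0))|^2\dx\to0$. At such points $I(\varrho)\to0$, by the continuity of $\bV$. Hence $|\Sigma_1\cup\Sigma_2|=0$. \qed

\end{document}
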